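\documentclass[11pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\epsilon}
\newcommand{\ddbar}{\sqrt{-1}\,\partial\bar\partial}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\centerline{\Large\bf SMOOTH CONVERGENCE OF BERGMAN ITERATIONS}
\medskip
\centerline{\Large\bf ON MANIFOLDS OF GENERAL TYPE}
\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

We study the approximation of the K\"ahler--Einstein metric of a projective manifold of general type by metrics built from pluricanonical sections. Two such approximations can be computed without knowing the metric in advance: Tsuji's iteration of Bergman kernels \cite{Ts1,Ts2} and Donaldson's canonically balanced metrics \cite{D2}. We prove that both converge in $C^\infty$ on the ample locus of the canonical bundle. The method grows out of the proof by Song and Zelditch \cite{SZ} that Bergman geodesics on $\mathbf{CP}^1$ converge in $C^2$.

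The problem is part of Yau's program \cite{Y} of describing K\"ahler--Einstein metrics by projective embeddings. The theorems of Tian \cite{Ti} and Zelditch \cite{Z} approximate a given metric smoothly, but they take that metric as input. Tsuji's construction requires only integration and linear algebra, and involves no equation to solve. It is known to recover the K\"ahler--Einstein \emph{potential}. Whether it recovers the metric tensor and its curvature is the question answered here.

Let $X$ be a connected projective manifold of dimension $n$ with $K_X$ big. Let $\Omega$ be the ample locus of $K_X$, that is, the complement of its augmented base locus. We write a possibly singular Hermitian metric on a line bundle locally as $e^{-u}$ and call $u$ a weight. Lebesgue measure in coordinates is $dm$. By \cite{BCHM,EGZ,BEGZ}, $K_X$ has a plurisubharmonic (psh) weight $\varphi$ with minimal singularities which is smooth and strictly psh on $\Omega$ and satisfies
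\begin{equation}\label{KE}
\det(\varphi_{i\bar j}/\pi)=e^{\varphi}\ \text{ on }\Omega,\qquad \int_\Omega e^\varphi\,dm=\frac{\operatorname{vol}(K_X)}{n!}.
\end{equation}
The K\"ahler--Einstein metric is $\omega_{KE}=\ddbar\varphi$.

A weight $u$ on a line bundle $F$ defines a norm $\|S\|_u^2=\int_X|S|^2e^{-u}dm$ on sections of $K_X+F$. Put $\K[u]=\sum_j|S_j|^2$, where $\{S_j\}$ is an orthonormal basis of the holomorphic sections of finite norm. Then $\log\K[u]$ is a psh weight on $K_X+F$. Tsuji's iteration is
\begin{equation}\label{iter}
u_{k+1}=\log\K[u_k],\qquad k\ge k_0,
\end{equation}
where $u_k$ is a weight on $A+kK_X$ and $u_{k_0}$ is an arbitrary continuous weight. We allow the two usual ways of starting it:
\begin{enumerate}
\item[(i)] $K_X$ is ample, $A$ is trivial, and $kK_X$ is base point free for all $k>k_0$;
\item[(ii)] $K_X$ is big, $k_0=0$, and $A$ is sufficiently ample (see \S2).
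\end{enumerate}
Fix a smooth weight $a$ on $A$, with $a=0$ in case (i), and define weights on $K_X$ by
\begin{equation}
\varphi_k=\frac1k\left(u_k-a-n\log k!\right).
\end{equation}
The canonically balanced weight $\beta_k$ is the stationary analogue of \eqref{iter}. It is the unique weight on $K_X$ with the singularities of the linear system $|kK_X|$ such that
\begin{equation}\label{bal}
\K[(k-1)\beta_k]=k^ne^{k\beta_k}.
\end{equation}

Tsuji \cite{Ts1,Ts2} studied the weak convergence of $\varphi_k$. Song and Weinkove \cite{SW} obtained the following stronger result.

\begin{theorem}[\cite{SW}]
If $K_X$ is ample, the potentials of Tsuji's iteration converge uniformly to the K\"ahler--Einstein potential.
\end{theorem}

They also treated a modified iteration on surfaces of general type and on certain orbifolds. Berman \cite{Be} identified related iterations as quantized K\"ahler--Ricci flows, again with uniform convergence of potentials. We know of no earlier proof that the forms $\ddbar\varphi_k$ converge pointwise, even for ample $K_X$.

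For balanced metrics and ample $K_X$, weak convergence is proved in \cite{BBGZ}. When the limit is a smooth metric on $X$, balanced metrics can also be treated by Donaldson's perturbation method, which gives smooth convergence \cite{D1,K,I}. That method needs a Bergman kernel expansion and a linear estimate that are uniform over all of $X$, so it does not apply when $\omega_{KE}$ is singular. Our main result is the following.

\begin{theorem}\label{main}
Let $X$ be any projective manifold of general type. In both cases {\rm(i)} and {\rm(ii)},
\[
\lim_{k\to\infty}\varphi_k=\varphi\qquad\text{and}\qquad\lim_{k\to\infty}\beta_k=\varphi\qquad\text{in }C^\infty_{\rm loc}(\Omega).
\]
In particular the algebraic metrics $\frac1k\ddbar u_k$ and $\ddbar\beta_k$ converge to $\omega_{KE}$, together with their curvature tensors, uniformly on compact subsets of $\Omega$. If $K_X$ is ample, the convergence is in $C^\infty(X)$.
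\end{theorem}

The idea we take from \cite{SZ} is that $C^2$ convergence of a Bergman potential follows from a statement with no derivatives in it. The second derivative of $\log\sum|S_j|^2$ is a variance. To control it, one need only show that the ratio to an exactly solvable model is almost constant on the small window where the sum is localized. In \cite{SZ} the ratio is one of norming constants, and toric symmetry makes it computable. Here the model is a Gaussian and the ratio cannot be computed. Uniform convergence bounds its logarithm by $o(k)$, whereas we need $o(1)$.

Theorem \ref{comp} closes this gap by correcting the model at every scale between $1$ and $k^{-1/2}$. It is purely local, which is why the singularities of $\omega_{KE}$ do no harm. Its proof adapts to the Bergman kernel the small perturbation method of Savin \cite{Sa} (see \cite{W} for the parabolic case). It also uses a discrete Alexandrov estimate in the manner of \cite{CS}, the viscosity argument of \cite{BS}, and the compactness scheme of \cite{AL}. Gvalani and Koch have developed a large-scale regularity theory in a similar spirit for entropic optimal transport. The $C^0$ argument in \S4.1 follows Tsuji's.

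\section{Preliminaries}

Since $\K[u](x)=\sup_S|S(x)|^2/\|S\|_u^2$, we have
\begin{equation}\label{mono}
u\ge u'\ \Longrightarrow\ \K[u]\ge\K[u'],\qquad \K[u+c]=e^c\K[u]\quad(c\in\mathbb R).
\end{equation}
Let $A'$ be an ample bundle with a smooth positively curved weight $a'$. Choose $l$ so that the base locus of $lK_X-A'$ is $X\setminus\Omega$, and let $\{s_j\}$ be a basis of its sections. The weight $\psi_0=l^{-1}(a'+\log\sum|s_j|^2)-C$ on $K_X$ is smooth on $\Omega$ and tends to $-\infty$ along $X\setminus\Omega$. It satisfies $\ddbar\psi_0\ge\omega$ for a K\"ahler form $\omega$. We take $C$ so large that $\psi_0\le\varphi$.

For $f$ holomorphic on a set $E$ in a chart, write $\|f\|^2_{u,E}=\int_E|f|^2e^{-u}dm$.

\begin{lemma}\label{horm}
Let $D'\Subset D$ be concentric coordinate balls. There are $C_0,d_0>0$ with the following property. Suppose that $x\in D'$, that $0<2s\le d\le d_0$, and that $u\ge u'$ are psh weights on a line bundle with $\ddbar u'\ge C_0d^{-2}\omega$. Then every $f$ holomorphic on $B(x,2s)$ satisfies
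\[
|f(x)|\le\K[u](x)^{1/2}\Big(\|f\|_{u,B(x,2s)}+C_0(d/s)^{n+1}\|f\|_{u',B(x,2s)\setminus B(x,s)}\Big).
\]
\end{lemma}

\begin{proof}
Let $\chi_0$ be a cutoff equal to $1$ on $[0,1]$ and supported in $[0,2)$. Put
\[
\chi=\chi_0(|\cdot-x|/s),\qquad \xi=n\chi_0(|\cdot-x|/d)\log\frac{|\cdot-x|^2}{4d^2}\le0.
\]
For $C_0$ large, $\ddbar(u'+\xi)\ge d^{-2}\omega$. H\"ormander's estimate for singular weights \cite{De} gives a solution of $\bar\partial S'=f\bar\partial\chi$ with
\[
\|S'\|_u\le\|S'\|_{u'+\xi}\le C(d/s)^{n+1}\|f\|_{u',B(x,2s)\setminus B(x,s)}.
\]
Since $S'$ is holomorphic near $x$ and $e^{-u'-\xi}$ is not integrable there, $S'(x)=0$. Now test $\K[u](x)$ on $\chi f-S'$.
\end{proof}

If $u(x)>-\infty$, the Ohsawa--Takegoshi theorem \cite{OT} provides $f$ with $f(x)=1$ and $\|f\|^2_{u,B(x,d)}\le Cd^{2n}e^{-u(x)}$. Taking $u'=u$ and $2s=d$ gives the following.

\begin{corollary}\label{crude}
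If $d\le d_0$ and $\ddbar u\ge C_0d^{-2}\omega$, then $\K[u]\ge c\,d^{-2n}e^u$ on $D'$.
\end{corollary}

Cover $X$ by finitely many balls $D'$ and choose common constants. We call $A$ \emph{sufficiently ample} if it has a smooth weight with curvature at least $C_0d_0^{-2}\omega$. This holds for all high powers of an ample bundle. The choice of $a$ does not affect Theorem \ref{main}, so in case (ii) we take $a$ to be such a weight. Then $\K[k\varphi+a]\ge ce^{(k+1)\varphi+a}$ by Corollary \ref{crude}, and \eqref{mono} gives
\begin{equation}\label{nondeg}
u_k\ge k\varphi+a-C_k\qquad(k\ge k_0).
\end{equation}
In case (i) all $u_k$ are continuous, so \eqref{nondeg} holds there too. In particular $u_k$ is smooth on $\Omega$ for $k>k_0$.

To construct $\beta_k$, take a basis $\{s_j\}$ of $H^0(kK_X)$ and consider the weights $\beta$ at bounded distance from $\frac1k\log\sum|s_j|^2$. All sections of $kK_X$ have finite norm for $(k-1)\beta$. Hence
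\[
T_k(\beta)=\tfrac1k\log\big(k^{-n}\K[(k-1)\beta]\big)
\]
preserves this class. By \eqref{mono} it contracts the sup distance by the factor $1-1/k$. Its fixed point is $\beta_k$.

We now set up the local problem. Let $N$ be a large parameter and put $\rho=(\log N)^2$. A quantity is \emph{negligible} if it is $O(N^{-p})$ for every $p$, uniformly in the other parameters.

\begin{defn}
Let $U$ be continuous on the closed ball $B(z,2\rho)\subset\C^n$. A function $U^+$ is a \emph{successor} of $U$ at $z$ if
\begin{align}
e^{U^+(z)}&\le\sup_f\,|f(z)|^2/\|f\|^2_{U,B(z,2\rho)},\label{S1}\\
|f(z)|e^{-U^+(z)/2}&\le\|f\|_{U,B(z,2\rho)}+N^{n+1}\|f\|_{U,B(z,2\rho)\setminus B(z,\rho)}\quad\text{for all }f.\label{S2}
\end{align}
Here $f$ ranges over the holomorphic functions on the ball.
\end{defn}

This relation is preserved by translations, and by adding one pluriharmonic function to both $U$ and $U^+$. Write $B_r=B(0,r)$ and
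\[
Z_r=\{(w,t)\in\C^n\times\Z:\ |w|\le r,\ -r^2\le t\le0\}.
\]
The translate of $Z_r$ by $(z,t)$ is $Z_r(z,t)$. We give $\C^n\times\Z$ the product of Lebesgue measure and counting measure.

\begin{defn}
A \emph{local iteration} on $Z_r$ with source $g$ is a sequence of continuous functions $U_t(w)$ such that $U_{t+1}+g$ is a successor of $U_t$ at $z$ whenever $|z|\le r-2\rho$ and $-r^2\le t\le-1$. A \emph{model} is a function
\[
Q_t(w)=q(w)+t\log\det(H/\pi),
\]
where $q$ is a real polynomial of degree at most two whose Levi form $H=(q_{i\bar j})$ is positive.
\end{defn}

Replacing $U_t$ by $U_t+tc$ replaces $g$ by $g-c$. Models are exact solutions of \eqref{iter} on $\C^n$. We write
\[
H(w)=\sum H_{i\bar j}w_i\bar w_j,\qquad d\gamma=\det(H/\pi)e^{-H(w)}dm,\qquad \Delta_Hf=\operatorname{tr}\big(H^{-1}(f_{i\bar j})\big).
\]
Convolution with the probability measure $\gamma$ is the heat operator $e^{\Delta_H}$.

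\section{Joint $(N,r)$ asymptotics of the ratio to a model}

The following comparison is the main technical result. It shows that the ratio $e^{U-Q}$ tends to $1$ on the window of size $\rho^3$, although at the outset it may be exponentially large. Constants $C,c$ in this section depend only on $n$.

\begin{theorem}\label{comp}
Given $\Lambda>0$, there is $\delta_0>0$ such that the following holds for $0<\delta\le\delta_0$ and all sufficiently large $N$. Put $r_0=\delta\sqrt N$. Let $U$ be a local iteration on $Z_{r_0}$ with source $g=\sigma(U_0-U_0(0))$, where $0\le\sigma\le2/N$. Suppose that a model $Q^0$ satisfies
\[
2\le H^0\le5,\qquad|Dq^0|\le\Lambda\sqrt N\ \text{ on }B_{r_0},\qquad|U-Q^0|\le\delta^{1/2}r_0^2\ \text{ on }Z_{r_0}.
\]
Then there is a model $Q$ with $1\le H\le6$ and $|D^2(q-q^0)|\le C\delta^{1/2}$ such that
\begin{equation}\label{compest}
|U-Q|\le CN^{-1/4}r^{5/2}\quad\text{on }Z_r,\qquad\rho^3\le r\le r_0.
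\end{equation}
\end{theorem}

The proof occupies the rest of this section. In the four lemmas below, $N$ is large, $U$ is a local iteration on $Z_r$, $Q$ is a model, $v=U-Q$, and
\begin{equation}\label{standing}
1\le H\le6,\qquad4\rho\le r\le\sqrt N,\qquad N^{-1}\le\eps\le1,\qquad|g|\le\eps^{3/2}\ \text{ on }B_r.
\end{equation}

\subsection{One-step estimates}

Let $\gamma'$ be the restriction of $\gamma$ to $B_\rho$, normalized to have mass one. The first estimate below is linear in $v$, however large $v$ may be.

\begin{lemma}\label{step}
For $|z|\le r-2\rho$ and $-r^2\le t\le-1$,
\begin{equation}\label{up}
v_{t+1}(z)\le\int v_t(z+w)\,d\gamma'(w)+C\eps^{3/2}.
\end{equation}
If $\ell$ is a real affine function with $v_t(z+w)\ge\ell(w)-|w|^2/4$ for $|w|\le2\rho$, then
\begin{equation}\label{low}
e^{\ell(0)-v_{t+1}(z)}\le\int_{|w|\le2\rho}e^{\ell(w)-v_t(z+w)}\,d\gamma(w)+C\eps^{3/2}.
\end{equation}
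\end{lemma}

\begin{proof}
Translate $z$ to $0$ and subtract the pluriharmonic function $Q_t-H$. Then $U_t=H+v_t$ and $U_{t+1}(0)=\log\det(H/\pi)+v_{t+1}(0)$. The measure $\gamma'$ is invariant under $w\mapsto e^{i\theta}w$, so $\int\log|f|^2d\gamma'\ge\log|f(0)|^2$ for holomorphic $f$. By Jensen's inequality,
\[
\det(H/\pi)\,\|f\|^2_{U_t,B_{2\rho}}\ge\gamma(B_\rho)\int|f|^2e^{-v_t}d\gamma'\ge\gamma(B_\rho)\,|f(0)|^2e^{-\int v_t\,d\gamma'}.
\]
As $1-\gamma(B_\rho)$ is negligible, \eqref{S1} gives \eqref{up}.

For \eqref{low}, subtract $\ell$ as well and apply \eqref{S2} to $f=1$. The integral in \eqref{low} is at most $C$. Its part over $|w|\ge\rho$ is at most $Ce^{-\rho^2/2}$, which absorbs the factor $N^{n+1}$. The source contributes a factor $1+O(\eps^{3/2})$.
\end{proof}

\subsection{Oscillation estimates}

We first show that $v$ has no narrow downward spikes.

\begin{lemma}\label{abp}
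Suppose $\eps\le c$ and put $M=\eps r^2$. If $v\ge0$ on $Z_r$ and $v_0(0)\le M/4$, then $\{v\le M/2\}\cap Z_r$ has measure at least $cr^{2n+2}$.
\end{lemma}

\begin{proof}
Put $\alpha=4\eps$. For $|y|\le r/10$ and $0.3M\le b\le0.4M$, let
\[
P_t(w)=b+\alpha(t-|w-y|^2).
\]
Then $P_0(0)>M/4$, and $P<0$ on the part of $Z_r$ where $|w|\ge r/2$ or $t\le-r^2/4$. Let $t$ be the first time at which $v_t(z)\le P_t(z)$ for some $|z|\le r$. Then $|z|<r/2$, $t>-r^2/4$, and $h=v_{t-1}-P_{t-1}$ is positive on $B_r$.

Apply \eqref{low} at time $t-1$, with $\ell$ the tangent plane of $P_{t-1}$ at $z$. Since $v_t(z)-\ell(0)\le\alpha$,
\[
e^{-\alpha}\le\int_{|w|\le2\rho}e^{\alpha|w|^2-h(z+w)}d\gamma+C\eps^{3/2}.
\]
Hence $\int_{|w|\le2\rho}(1-e^{-h(z+w)})\,d\gamma\le C\alpha$. Tile $\C^n$ by cubes of diameter one and let $I$ be a cube containing $z$. For $\alpha$ small, Chebyshev's inequality shows that
\begin{equation}\label{cube}
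0<v_{t-1}-P_{t-1}\le C\alpha\quad\text{on three quarters of }I.
\end{equation}
On this subset, $v_{t-1}\le0.4M+C\alpha\le M/2$.

It remains to count the pairs $(I,t)$ that occur. Suppose $(y,b)$ and $(y',b')$ give the same pair. By \eqref{cube}, the affine function $P_{t-1}-P'_{t-1}$ is $O(\alpha)$ on half of $I$, and hence on all of $I$. Its gradient is $2\alpha(y-y')$, so $|y-y'|\le C$. For each such $y'$, the number $b'$ lies in an interval of length $C\alpha$. Thus each pair accounts for a set of parameters of outer measure at most $C\alpha$. The whole parameter set has measure $c\alpha r^{2n+2}$, so there are at least $cr^{2n+2}$ pairs.
\end{proof}

\begin{lemma}\label{osc}
There is $\theta=\theta(n)\in(0,1/8)$ such that, if $r\ge\rho^2$, $\eps\le c$ and $\osc_{Z_r}v\le\eps r^2$, then $\osc_{Z_{\theta r}}v\le(1-\theta)\eps r^2$.
\end{lemma}

\begin{proof}
Add a constant to $Q$ so that $0\le v\le M=\eps r^2$. If $v\ge M/4$ on $Z_{\theta r}$, we are done. Otherwise apply Lemma \ref{abp}, with $r/8$ and $64\eps$, at a point of $Z_{\theta r}$ where $v<M/4$. It shows that $\{v\le M/2\}\cap Z_{r/4}$ has measure at least $cr^{2n+2}$. So there are a constant $c_1>0$, independent of $\theta$, and a time $t_1\le-c_1r^2$ such that $v_{t_1}\le M/2$ on a subset of $B_{r/4}$ of measure at least $c_1r^{2n}$.

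Let $\mathcal P$ be the time-one heat operator of $\Delta_H$ on $B_{r/2}$ with Dirichlet boundary conditions. Its kernel is bounded above by that of convolution with $\gamma$. Since $0\le M-v\le N$ and $1-\gamma(B_\rho)$ is negligible, \eqref{up} gives
\[
M-v_{t+1}\ge\mathcal P(M-v_t)-C\eps^{3/2}\quad\text{on }B_{r/2}.
\]
By scaling and positivity of the Dirichlet heat kernel, the kernel of $\mathcal P^j$ is at least $cr^{-2n}$ on $B_{r/4}\times B_{r/4}$ for $c_1r^2/2\le j\le r^2$. This bound is uniform for $1\le H\le6$. If $\theta^2\le c_1/2$, iteration from time $t_1$ gives
\[
M-v\ge c_2M-C\eps^{3/2}r^2\ge c_2M/2\quad\text{on }Z_{\theta r}.
\]
Finally take $\theta\le c_2/2$.
\end{proof}

\subsection{Improvement of the model}

\begin{lemma}\label{improve}
There are $\lambda\in(0,1/4)$ and $\eps_1>0$, depending only on $n$, with the following property. Suppose $r\ge\rho^3$, $\eps\le\eps_1$ and $|v|\le\eps r^2$ on $Z_r$. Then there is a model $Q'$ such that
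\[
|U-Q'|\le\lambda^{5/2}\eps r^2\ \text{ on }Z_{\lambda r},\qquad q'(w)-q(w)=\eps r^2P(w/r),
\]
where $P$ is a polynomial of degree at most two with coefficients bounded by $C$.
\end{lemma}

\begin{proof}
The constants $\lambda$ and $C$ are chosen below. Suppose there is a sequence of counterexamples with $N\to\infty$ and $\eps\to0$. We may assume that the Levi forms converge to some $H_\infty$. Consider the functions
\[
(y,s)\longmapsto v_{r^2s}(ry)/(\eps r^2),\qquad s\in r^{-2}\Z.
\]
Fix $i$. Far enough along the sequence, Lemma \ref{osc} can be applied $i$ times at any centre $(z,t)\in Z_{r/2}$, starting from radius $r/2$. It gives
\[
\osc_{Z_{\theta^ir/2}(z,t)}v\le2(1-\theta)^i\eps r^2.
\]
A subsequence of the rescaled functions therefore converges uniformly to a continuous function $V$ on $\{|y|\le\frac12,\ -\frac14\le s\le0\}$, with $|V|\le1$.

We claim that $\partial_sV=\Delta_{H_\infty}V$ in the interior. Let $\Psi$ be smooth, and suppose that $V-\Psi$ has a strict local minimum at an interior point. Choose constants $c_N$ so that
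\[
p_t(w)=\eps r^2\Psi(w/r,t/r^2)+c_N
\]
touches $v$ from below at points $(z,t)$ whose rescalings tend to that point. Then $v_t(z)=p_t(z)$, and $v_{t-1}\ge p_{t-1}$ on $B(z,2\rho)$. Let $\ell$ be the tangent plane of $p_{t-1}$ at $z$. We have $|p_{t-1}(z+w)-\ell(w)|\le C_\Psi\eps|w|^2$. So \eqref{low} applies, and Taylor's formula gives
\[
1-\eps\,\partial_s\Psi+o(\eps)\le1-\eps\,\Delta_{H_\infty}\Psi+o(\eps).
\]
Thus $\partial_s\Psi\ge\Delta_{H_\infty}\Psi$ at the minimum. At a strict local maximum, \eqref{up} gives the reverse inequality in the same way. Hence $V$ is a viscosity solution of the heat equation, and therefore a classical one.

Let $P$ be the second-order Taylor polynomial of $V(\cdot,0)$ at $0$. Interior estimates bound its coefficients by $C$ and give
\[
|V(y,s)-P(y)-s\Delta_{H_\infty}P|\le C\lambda^3\qquad(|y|\le\lambda,\ -\lambda^2\le s\le0).
\]
Fix $\lambda$ with $C\lambda^3\le\lambda^{5/2}/2$, and define $Q'$ using this $P$. Since $\log\det H'=\log\det H+\eps\Delta_HP+O(\eps^2)$, we get
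\[
|U-Q'|\le(\lambda^{5/2}/2+o(1))\,\eps r^2\quad\text{on }Z_{\lambda r}.
\]
This contradicts the choice of the sequence.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{comp}}

Put $r_i=\lambda^ir_0$ and $\eps^{(i)}=(r_i/\sqrt N)^{1/2}$. We apply Lemma \ref{improve} repeatedly, as long as $r_i\ge\rho^3$, to obtain models $Q^i$ with
\[
|U-Q^i|\le\eps^{(i)}r_i^2=N^{-1/4}r_i^{5/2}\quad\text{on }Z_{r_i}.
\]
We must check \eqref{standing} at each step. The changes in the Hessian of $q^i$ sum to at most $C\sum\eps^{(i)}\le C\delta^{1/2}$. The changes in its gradient on $B_{r_0}$ sum to at most $C\delta^{1/2}r_0$. For small $\delta$ we thus have $1\le H^i\le6$ and $|Dq^i|\le(\Lambda+1)\sqrt N$. It follows that $\osc_{B_{r_i}}U_0\le C(\Lambda+1)\sqrt N\,r_i$. Therefore, for $\delta_0$ small,
\[
|g|\le C(\Lambda+1)(\eps^{(i)})^2\le(\eps^{(i)})^{3/2}\quad\text{on }B_{r_i}.
\]
Also $N^{-1/4}\le\eps^{(i)}\le\delta^{1/2}\le\eps_1$, so the induction proceeds.

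Let $Q$ be the last model. For $j\ge i$ we have $|Q^{j+1}-Q^j|\le C\eps^{(j)}r_i^2$ on $Z_{r_i}$. Summing over $j$ proves \eqref{compest} for $r=r_i$, and hence for all $r$ in the stated range. \qed

\section{Proof of Theorem \ref{main}}

\subsection{The $C^0$-convergence}

For $0<\eps<1$ put $\psi_\eps=(1-\eps)\varphi+\eps\psi_0\le\varphi$ and $c_\eps=(n+1)\log(1-\eps)$.

\begin{lemma}\label{sub}
Let $a$ be a smooth weight on any line bundle. For all sufficiently large $k$,
\[
\K[k\psi_\eps+a]\ge e^{c_\eps}(k+1)^ne^{(k+1)\psi_\eps+a}\quad\text{on }X.
\]
\end{lemma}

\begin{proof}
The weight $u=k\psi_\eps+a$ has curvature at least $k\eps\omega/2$. Corollary \ref{crude}, with $d$ a large multiple of $k^{-1/2}$, gives $\K[u]\ge c(\eps)k^ne^u$ in our charts. Since $e^{\psi_\eps}$ tends to zero along $X\setminus\Omega$, this proves the lemma outside a compact subset of $\Omega$ that does not depend on $k$.

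At a point $x$ of that compact set, write
\[
\psi_\eps(x+\zeta)=\psi_\eps(x)+2\operatorname{Re}h(\zeta)+\sum(\psi_\eps)_{i\bar j}(x)\zeta_i\bar\zeta_j+O(|\zeta|^3),
\]
with $h$ a holomorphic polynomial and $h(0)=0$. Apply Lemma \ref{horm} with $f=e^{kh}$, $u'=u$ and $d=2s=2k^{-1/2}\log k$. Evaluating the Gaussian integral, to which the annulus contributes a proportion $o(1)$, we get
\[
\K[u](x)\ge(1-o(1))\,k^n\det\big((\psi_\eps)_{i\bar j}/\pi\big)e^{u(x)}
\]
uniformly in $x$. By \eqref{KE}, the determinant is at least $(1-\eps)^ne^\varphi\ge(1-\eps)^ne^{\psi_\eps}$.
\end{proof}

\begin{proposition}\label{C0}
For each $\eps$ and all large $k$,
\begin{equation}\label{barrier}
\varphi_k\ge\psi_\eps+c_\eps-C_\eps/k,\qquad\beta_k\ge\psi_\eps+c_\eps\qquad\text{on }X.
\end{equation}
Both $\varphi_k$ and $\beta_k$ converge to $\varphi$ locally uniformly on $\Omega$.
\end{proposition}

\begin{proof}
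The first inequality follows by induction from \eqref{mono} and Lemma \ref{sub}, starting from \eqref{nondeg} at one large value of $k$.

For the second, put $\psi=\psi_\eps+c_\eps$. Lemma \ref{sub} with $a=0$ gives $\psi\le T_k(\psi)$. Since $T_k(\psi)$ is built from sections of $kK_X$, the number $b=\sup_\Omega(\psi-\beta_k)$ is finite. Then
\[
\psi\le T_k(\beta_k+b)=\beta_k+(1-1/k)b,
\]
so $b\le0$.

For the upper bounds we use $h^0(A+jK_X)\le j^n(\operatorname{vol}(K_X)/n!+o(1))$, which holds for any fixed $A$ \cite[\S2.2]{La}. We have
\[
\int e^{u_{j+1}-u_j}dm\le h^0(A+(j+1)K_X),\qquad\int e^{\beta_k}dm=k^{-n}h^0(kK_X).
\]
Put $\tilde\varphi_k=(u_k-u_{k_0}-n\log k!)/(k-k_0)$. H\"older's inequality and \eqref{KE} give
\[
\limsup\int e^{\tilde\varphi_k}dm\le\int e^\varphi dm,\qquad\limsup\int e^{\beta_k}dm\le\int e^\varphi dm.
\]
By \eqref{barrier}, both sequences are bounded below by $\varphi-o(1)$ on compact subsets of $\Omega$. Hence $e^{\tilde\varphi_k}$ and $e^{\beta_k}$ tend to $e^\varphi$ in $L^1$, and $\varphi_k,\beta_k\to\varphi$ in $L^1_{\rm loc}(\Omega)$. The functions $\varphi_k+a/k$ and $\beta_k$ are psh, and $\varphi$ is continuous on $\Omega$. The sub-mean value inequality now gives the locally uniform upper bound.
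\end{proof}

\subsection{A localization lemma}

Near a given point of $\Omega$, choose a coordinate ball $D\Subset\Omega$ on which $3\le(\varphi_{i\bar j})\le4$, and trivialize $A$ over it. We work on a smaller concentric ball $D'$, which we shrink finitely many times without comment. Put $w=\sqrt N\,x$. For $N/2\le k\le N$, define
\begin{align*}
U_k(w)&=u_k(x)-kn\log N,&g&=0,&\tau_k&=k/N&&\text{for the iteration},\\
U_k(w)&=(N-1)\beta_N(x),&g(w)&=\beta_N(x),&\tau_k&=1&&\text{for the balanced metrics}.
\end{align*}
From now on the two cases are treated together.

\begin{lemma}\label{loc}
For large $N$ and $N/2\le k<N$, the function $U_{k+1}+g$ is a successor of $U_k$ at every point of $\sqrt N\,D'$.
\end{lemma}

\begin{proof}
Let $u$ be the global weight $u_k$ or $(N-1)\beta_N$. Since $dm(w)=N^ndm(x)$, equations \eqref{iter} and \eqref{bal} both say that $e^{U_{k+1}+g}$ is the global Bergman kernel of $U_k$ in the coordinates $w$. Restricting sections to a ball gives \eqref{S1}.

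By Proposition \ref{C0} with $\eps=1/2$, there is a global weight $\underline u\le u$ such that $\ddbar\underline u\ge cN\omega$ on $X$ and $u-\underline u\le CN$ on $D$. For a sufficiently large constant $L$, put
\[
u'=(1-L/N)u+(L/N)\underline u.
\]
Then $u'\le u$ and $\ddbar u'\ge C_0d_0^{-2}\omega$ on $X$, while $u-u'\le CL$ on $D$. Lemma \ref{horm} with $d=d_0$ and $s=\rho/\sqrt N$ gives \eqref{S2}, with the smaller constant $CN^{(n+1)/2}$ in place of $N^{n+1}$.
\end{proof}

\subsection{The $C^2$-convergence}

Fix a centre $(w_0,k)$ with $x_0=w_0/\sqrt N\in D'$ and $3N/4\le k\le N$. Consider the local iteration $U_{k+t}+tg(w_0)$ about $w_0$. Its source is $g-g(w_0)$, which has the form required in Theorem \ref{comp}.

Let $q^0$ be the second-order Taylor polynomial at $w_0$ of
\[
k\varphi(w/\sqrt N)+n\log k!-kn\log N,\qquad\text{respectively}\qquad N\varphi(w/\sqrt N).
\]
Then $2\le H^0\le5$, and \eqref{KE} gives $\log\det(H^0/\pi)=n\log\tau_k+\varphi(x_0)$. By Proposition \ref{C0} and Taylor's formula, the iteration differs from $Q^0$ on the cylinder of radius $\delta\sqrt N$ by at most $C\delta^3N+o(N)$. This is at most $\delta^{5/2}N$ for small $\delta$ and large $N$. So Theorem \ref{comp} provides a model $Q$, with estimates uniform in the centre.

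\begin{proposition}\label{C2}
Uniformly in the centre, $D_w^2U_k(w_0)-\tau_kD_x^2\varphi(x_0)\to0$, and $|D_w^jU_k(w_0)|\le C_j$ for $j\ge2$. In particular $\varphi_k,\beta_k\to\varphi$ in $C^2_{\rm loc}(\Omega)$.

Moreover, fix $\delta$ and $0<\kappa<1/4$, and put $r=N^{1/2-\kappa}$. Then, for $k\ge4N/5$,
\begin{equation}\label{eta}
|D_w^2U-D^2q|\le\eta:=CN^{-\kappa/2}\quad\text{on }Z_r(w_0,k).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{compest} with radius $\rho^3$, we have $|U_k-q|\le N^{-1/4+o(1)}$ on $B(w_0,2)$. Write $q=H(w-w_0)+2\operatorname{Re}h$ with $h$ holomorphic. We also have $U_k=\nu\log|S|^2$, where $S$ is a holomorphic vector-valued function and $\nu$ is $1$ or $1-1/N$. The norm of $Se^{-h/\nu}$ is therefore bounded above and below on $B(w_0,2)$. Cauchy's estimates, which do not depend on the number of components of $S$, bound every derivative of $U_k-q$ on $B(w_0,1)$. Interpolating with the $C^0$ bound gives
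\begin{equation}\label{hess}
|D^2U_k(w_0)-D^2q|\le CN^{-1/5}.
\end{equation}
Since $|D^2(q-q^0)|\le C\delta^{1/2}$ and $\delta$ is arbitrarily small, the first assertions follow.

Now let $(w_1,k_1)\in Z_r(w_0,k)$, and let $q_1$ belong to the model at this second centre. Apply \eqref{compest} at both centres. Up to a constant, $q-q_1$ is $O(N^{-1/4}r^{5/2})$ on $B(w_1,r)$. Hence $|D^2(q-q_1)|\le CN^{-1/4}r^{1/2}$. Together with \eqref{hess} at $(w_1,k_1)$, this proves \eqref{eta}.
\end{proof}

\subsection{The $C^\infty$-convergence}

Once the ratio to the model is close to $1$, a step of the iteration can be expanded in a convergent series. Let $1\le H\le6$. Let $\Pi$ be the orthogonal projection of $L^2(\gamma)$ onto the entire functions, and let $e_w$ be their normalized reproducing kernels. For $f\in L^\infty(B_{3\rho})$, put $\mu=1-e^{-f}$, extended by zero, and define
\[
\Gamma(f)(w)=\log\big\langle(1-\Pi\mu\Pi)^{-1}e_w,e_w\big\rangle,\qquad|w|\le1.
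\]
For a small constant $c_0=c_0(n)$ and each $j$, the map $\Gamma$ is holomorphic from the complex ball $\|f\|_\infty<2c_0$ to $C^j(\overline{B_1})$, and it is bounded independently of $N$. Also $\Gamma(0)=0$, and $d\Gamma(0)f=\gamma*f$ with $f$ extended by zero. Put $\Gamma_2=\Gamma-d\Gamma(0)$. For $\|f\|_\infty\le c_0$, Cauchy's estimates give
\begin{equation}\label{cauchy}
\|\Gamma(f)\|+\|d\Gamma_2(f)\|\le C\|f\|_\infty,\qquad\|d^i\Gamma_2(f)\|\le C_i\quad(i\ge2).
\end{equation}

\begin{lemma}\label{formula}
Let $f$ be real and continuous, with $\|f\|_\infty\le c_0$. If $U^+$ is a successor of $H+f$ at a point $w$ with $|w|\le1$, then
\[
U^+(w)=H(w)+\log\det(H/\pi)+\Gamma(f)(w)+\text{negligible}.
\]
\end{lemma}

\begin{proof}
Put $E=(1-\Pi\mu\Pi)^{-1}e_w$ and $G=\Gamma(f)(w)$, so that $G$ is bounded. Then
\[
E=e_w+\Pi(\mu E),\qquad E(w)e^{-H(w)/2}=\int|E|^2(1-\mu)\,d\gamma=e^G.
\]
After conjugation by $e^{-H/2}$, the kernel of $\Pi$ with respect to $dm$ has modulus $\det(H/\pi)e^{-H(\zeta-\zeta')/2}$. By Schur's test, $\Pi$ is bounded on $L^2(e^{2|\zeta|}d\gamma)$. For small $c_0$ the Neumann series for $E$ converges in this space. Hence the $L^2(\gamma)$ norm of $E$ outside $B(w,\rho)$ is negligible. Applying \eqref{S2} to $E$ gives the lower bound for $U^+(w)$.

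For the upper bound, let $S$ be holomorphic on $B(w,2\rho)$ and zero outside it, with $\int|S|^2e^{-f}d\gamma=1$. For $\zeta\in B(w,\rho)$,\[
\Pi(1_{B(\zeta,\rho)}S)(\zeta)=\gamma(B_\rho)S(\zeta)
\]
by the mean value property. The rest of $S$ contributes a negligible amount to $\Pi S(\zeta)e^{-H(\zeta)/2}$, by the kernel bound. Since $|S|e^{-H/2}\le C$ on $B(w,\rho)$ by the sub-mean value inequality, $(\Pi S-S)e^{-H/2}$ is negligible there. Using the decay of $E$ off this ball, we obtain
\[
\langle S,(1-\mu)E\rangle=\langle S,e_w\rangle+\langle\Pi S-S,\mu E\rangle=S(w)e^{-H(w)/2}+\text{negligible}.
\]
The left side has modulus at most $e^{G/2}$ by the Cauchy--Schwarz inequality. Now apply \eqref{S1}.
\end{proof}

\begin{proposition}\label{almost}
For every $j\ge1$, uniformly on $D'$ and for $4N/5\le k<N$,
\begin{equation}\label{almostest}
|D_x^{j+2}(U_k/N)|+|D_x^j(U_{k+1}-U_k)|\le N^{o(1)}.
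\end{equation}
\end{proposition}

\begin{proof}
Fix $\kappa$, $r$ and $\eta$ as in Proposition \ref{C2}. Move the centre to $(0,0)$, normalize $g(0)=0$ as in \S4.3, and put $v=U-Q$. Derivatives are taken in $w$ until the last step. We prove by induction on $j\ge0$ that, for some $b_j>0$,
\begin{equation}\label{ind}
|D^{j+2}v|\le\rho^{C_j}\eta r^{-j}\quad\text{on }Z_{b_jr}.
\end{equation}
The case $j=0$ is \eqref{eta}.

Multiply $v$ by a cutoff equal to $1$ on $B_{3r/4}$ and supported in $B_r$, and put $F_t=v_{t+1}-\gamma*v_t$. By Proposition \ref{C2}, each derivative of $v$ and of $F$ is $O(N)$. For $|z|\le r/2$ and $|\zeta|\le3\rho$, let
\[
f_z(\zeta)=v_t(z+\zeta)-v_t(z)-Dv_t(z)\zeta.
\]
Then $\|f_z\|_\infty\le C\rho^2\eta\le c_0$. Lemma \ref{formula} gives
\begin{equation}\label{F}
(F_t+g)(z+\zeta)=\Gamma_2(f_z)(\zeta)+\text{negligible},\qquad|\zeta|\le1.
\end{equation}
All derivatives of the error in $(z,\zeta)$ are polynomially bounded in $N$. By interpolation they are also negligible.

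Let $j\ge1$ and assume \eqref{ind} for lower orders. Let $s$ be a fixed small multiple of $r$, and put $M(s)=\sup_{Z_s}|D^{j+2}v|$. Differentiate \eqref{F} $j$ times in $z$, and either zero or two times in $\zeta$, at $\zeta=0$. We have $\|D_z^if_z\|_\infty\le C\rho^2\sup|D^{i+2}v|$. By \eqref{cauchy}, the term containing $D_z^jf_z$ is at most $\rho^C\eta M(s)$. Every other term involves only lower orders adding up to $j$, and is at most $\rho^C\eta r^{-j}$.

The source is either zero or $(U_0-U_0(0))/(N-1)$. Thus $|Dg|\le CN^{-1/2}$, $|D^2g|\le C/N$, and $|D^ig|\le2|D^iv_0|/N$ for $i\ge3$. So $D^jg$ and $D^{j+2}g$ obey the same bounds as the terms above. Altogether,
\begin{equation}\label{Fest}
|D^jF_t|+|D^{j+2}F_t|\le\rho^C\eta\big(M(s)+r^{-j}\big)\quad\text{on }Z_{s/2}\cap\{t\le-1\}.
\end{equation}

Let $\gamma_i$ be the $i$-th convolution power of $\gamma$, and put $T=\lfloor(s/\rho)^2\rfloor$. Then
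\[
v_t=\gamma_T*v_{t-T}+F_{t-1}+\sum_{i=1}^{T-1}\gamma_i*F_{t-1-i}.
\]
We have $\|D^l\gamma_i\|_{L^1}\le C_li^{-l/2}$. For $i\le T$, the part of this norm coming from outside $B_{s/4}$ is negligible. Take $j+2$ derivatives of the formula, placing $j$ of them on $\gamma_T$ and two on each $\gamma_i$ in the sum. Since $\sum_{i<T}i^{-1}\le C\log N$, the estimates \eqref{eta} and \eqref{Fest} give
\[
M(s/4)\le\rho^C\eta\big(M(s)+r^{-j}\big).
\]
Now $\rho^C\eta\le N^{-\kappa/4}$ for large $N$, and $M(s)\le C_j$ by Proposition \ref{C2}. A number of iterations depending only on $j$ and $\kappa$ therefore proves \eqref{ind}.

Finally, $v_{t+1}-v_t=F_t+(\gamma*v_t-v_t)$. By \eqref{ind}, \eqref{Fest} and the symmetry of $\gamma$, we get
\[
|D^{j+2}U|+|D^j(U_{t+1}-U_t)|\le r^{-j}
\]
near the centre, for $j\ge1$ and large $N$. In the coordinates $x$, this bounds the left side of \eqref{almostest} by $CN^{\kappa j}$. Since $\kappa$ is arbitrary, the proposition follows.
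\end{proof}

It remains to remove the factor $N^{o(1)}$. We do this by passing to a differential equation.

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{almostest}, on any ball of radius $3\rho$ in the coordinates $w$, the function $U_k$ differs from its second-order Taylor polynomial at the centre by at most $N^{-1/2+o(1)}$. Apply Lemma \ref{formula} with $H$ the Levi form of $U_k$ at the centre. With \eqref{cauchy}, this gives
\[
E_k:=U_{k+1}+g-U_k-\log\det\big(\partial_{x_i}\partial_{\bar x_j}U_k/(\pi N)\big)=O(N^{-1/3}).
\]
All $x$-derivatives of $E_k$ are at most $N^{o(1)}$, by \eqref{almostest} and Proposition \ref{C2}. By interpolation, $E_k\to0$ in $C^l(D')$ for every $l$, uniformly in $k$.

Define $\Phi_N(x,s)$ for $5/6\le s\le1$ by setting $\Phi_N(x,k/N)=U_k(\sqrt N\,x)/N$ and interpolating linearly in $s$. Between consecutive values of $k$, each spatial derivative of $\Phi_N$ changes by at most $N^{-1+o(1)}$. Hence, for almost every $s$,
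\begin{equation}\label{flow}
\partial_s\Phi_N=\log\det\big((\Phi_N)_{i\bar j}/\pi\big)-g+\tilde E_N,\qquad\sup_s\|\tilde E_N\|_{C^l(D')}\to0\quad\text{for every }l.
\end{equation}
Here $g$ is $0$ or $\frac N{N-1}\Phi_N$. By Propositions \ref{C0} and \ref{C2}, $D_x\Phi_N$ is bounded, and $D_x^2\Phi_N$ converges uniformly to $sD^2\varphi$ or to $D^2\varphi$. The operators
\[
\mathcal L_N=\partial_s-\Phi_N^{i\bar j}\partial_i\partial_{\bar j}
\]
are therefore uniformly parabolic, with equicontinuous coefficients.

Differentiate \eqref{flow} $l\ge1$ times in $x$. Then $\mathcal L_N(D_x^l\Phi_N)$ is a polynomial, with bounded coefficients, in the spatial derivatives of $\Phi_N$ of orders $1$ to $l+1$. The interior $W^{2,1}_p$ estimates \cite[Ch.~VII]{Li} and induction on $l$ bound $D_x^l\Phi_N$ in $W^{2,1}_p$ for all $l$ and all finite $p$. These bounds hold on smaller cylinders that include the final time $s=1$. By Sobolev embedding, every spatial derivative of $\Phi_N(\cdot,1)$ is bounded independently of $N$.

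Up to a constant, $\Phi_N(\cdot,1)$ is $\varphi_N+a/N$ for the iteration and $(1-1/N)\beta_N$ for the balanced metrics. Proposition \ref{C0} and the Arzel\`a--Ascoli theorem complete the proof.
\end{proof}

\subsection{Final remarks and questions}

\begin{itemize}
\item The proof gives no rate of convergence, because Proposition \ref{C0} gives none. For ample $K_X$, the linearized iteration resembles the heat flow of $\omega_{KE}$ run for time $\log k$. Is the sharp rate governed by the first eigenvalue of the Laplacian?

\item The sign of $K_X$ was used to obtain Proposition \ref{C0}, and plays no role in Theorem \ref{comp}. For balanced metrics on singular Calabi--Yau or Fano varieties, the step that the present argument does not supply is locally uniform convergence on the regular locus.

\item Our estimates are not uniform near $X\setminus\Omega$. It is natural to ask whether the algebraic metrics also converge in the Gromov--Hausdorff sense to the K\"ahler--Einstein canonical model.
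\end{itemize}

\end{document}
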